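\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\torus}{\mathbb{T}^2}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\eset}{\mathscr{E}}
\newcommand{\zset}{\mathscr{Z}}
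\newcommand{\uZ}{\underline{Z}}
\newcommand{\uH}{\underline{H}}
\newcommand{\uz}{\underline{z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Law}{\operatorname{Law}}

\title{\bfseries A short proof of the support theorem for Wick powers
of the additive stochastic heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the stationary solution $Z$ of
\[
  \partial_t Z=(\Delta-1)Z+\xi\quad\text{on }\torus=\R^2/\Z^2,
\]
driven by space-time white noise. Matsuda identified the support of the joint
law of all its Wick powers $Z^{:k:}$. We give a short proof of his theorem.
We delete the low Fourier modes of $Z$ and make up for the lost variance by
amplifying a band of higher modes. Jensen's inequality then controls all Wick
powers of the resulting field. No oscillating function has to be constructed,
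and no rate of convergence is needed.
\vspace{0.5em}\\
\emph{Key words}: Support theorem, Wick powers, Additive stochastic heat
equation, Cameron--Martin shift
\end{abstract}

\section{Introduction}
A support theorem describes which paths a random evolution can approach with
positive probability. The model result is that of Stroock and Varadhan
\cite{SV72} for diffusions. Ledoux, Qian and Zhang \cite{LQZ02} recovered it
from the support of the Brownian rough path, and Chouk and Friz \cite{CF18}
carried this method over to a singular stochastic partial differential
equation (SPDE), the generalized parabolic Anderson model.

For the dynamic $P(\Phi)_2$ equation, solved by Da Prato and Debussche
\cite{DD03}, the part of the rough path is played by the Wick powers $Z^{:k:}$
of the solution of the additive stochastic heat equation. Tsatsoulis and Weber
\cite{TW18} found the joint support of the first three of them and deduced
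exponential mixing of the cubic equation. Hairer and Sch\"onbauer \cite{HS22}
used regularity structures to prove a support theorem for a large class of
singular SPDEs. Matsuda \cite{Mat20} treated the full sequence of Wick powers by
Besov space methods. He showed that the support of the law of
$(Z^{:k:})_{k=0}^\infty$ is the closure of
\[
  \{(H_k(h,R))_{k=0}^\infty \mid h\in\cH,\ R\ge0\},
\]
where the $H_k$ are the Hermite polynomials and $\cH$ consists of
Cameron--Martin paths.

The difficulty is to reach the points $(H_k(0,R))_{k=0}^\infty$ by shifting
$Z$. The obvious shift removes the part $Z_m$ of $Z$ with frequencies at most
$m$. It leaves behind the variance $\cR_m$ of $Z_m$, which diverges as
$m\to\infty$. In \cite{Mat20} this constant is cancelled by a deterministic
oscillating function. Its profile is made to have finitely many Gaussian
moments by means of the implicit function theorem. Its interaction with the
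noise is then controlled by scaling estimates in Besov spaces and a polynomial
decay rate for the products $Z_m^{:k:}(Z^{:l:}-Z_m^{:l:})$.

Our purpose is to prove Matsuda's theorem (Theorem \ref{thm:main} below)
without any of these steps. We use the shift
\begin{equation}\label{eq:shift}
  h_m=\lambda(Z_n-Z_m)-Z_n,\qquad\text{where}\quad
  \lambda^2(\cR_n-\cR_m)=\cR_n-R.
\end{equation}
It deletes the frequencies up to $m$ and multiplies those between $m$ and $n$ by
$\lambda$. The shifted field is again centered Gaussian, and it has lost
exactly the variance $R$. So it suffices to show that its own Wick powers are
small. Since $\cR_n\to\infty$, we may take $\lambda\le2$. Its $k$th Wick power
is then, in law, $2^k$ times a conditional expectation of $Z^{:k:}-Z_m^{:k:}$,
and this tends to zero.

Several ingredients come from earlier work. The reduction to the points
$(H_k(0,R))_{k=0}^\infty$ by translation operators is that of
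\cite{CF18,TW18,Mat20}. Producing renormalization constants by a random
stationary shift built from the noise is an idea of \cite{HS22}, and the use of
a shift whose values look Gaussian is suggested by the profile in \cite{Mat20}.
Friz and Victoir \cite{FV07} used conditional expectations and martingale
convergence for the support of Gaussian rough paths. The averaging in Lemma
\ref{lem:comparison} is a form of Mehler's formula \cite[Chapter 4]{Jan97}.
What we add is the choice \eqref{eq:shift} and the observation that this
averaging is enough to control it.

\subsection{Outline}
Section \ref{sec:prelim} sets up the objects and recalls their basic
properties. The theorem is stated at the start of Section \ref{sec:support}.
Two lemmas follow in \ref{subsec:technical}, and the proof is finished in
\ref{subsec:proof}. No result of \cite{Mat20} or \cite{HS22} is used.

\subsection{Notations}
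\begin{enumerate}[(i)]
\item $\N=\{0,1,2,\dots\}$ and $\R_+=[0,\infty)$.
\item For $p\in\Z^2$, let $e_p(x)=e^{2\pi i p\cdot x}$ and
  $\mu_p=1+4\pi^2|p|^2$. The pairing $\langle\cdot,\cdot\rangle$ extends the
  inner product of $L^2(\torus)$, and $\Pi_n$ is the projection, in the space
  variable, onto the modes $|p|\le n$.
\item For a random variable $X$ in a separable metrizable space,
  $\Supp\{\Law(X)\}$ is the smallest closed set that contains $X$ almost
  surely.
\item The exponent $\alpha\in(0,1)$ is fixed throughout. This covers the range
  $\alpha\in(0,\frac12)$ of \cite{Mat20}.
\end{enumerate}

\section{Preliminaries}\label{sec:prelim}
\subsection{Besov spaces}
Let $\cC^\gamma$ be the completion of the real-valued smooth functions on
$\torus$ in the Besov norm of $B^\gamma_{\infty,\infty}$. It is separable, and
trigonometric polynomials are dense in it. The only estimate we need is the
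standard product bound
\begin{equation}\label{eq:product}
  \norm{fg}_{\cC^{-\alpha}}\le C_\alpha\norm{f}_{\cC^1}\norm{g}_{\cC^{-\alpha}},
\end{equation}
which is the sum of the paraproduct and resonance estimates in
\cite[Lemma 2.1]{GIP15}. Spaces of continuous paths on $\R_+$ carry the
topology of locally uniform convergence. We write
\[
  \norm{z}_T=\sup_{0\le t\le T}\norm{z(t)}_{\cC^{-\alpha}},\qquad
  \eset=C(\R_+;\cC^1),\qquad \zset=C(\R_+;\cC^{-\alpha})^{\N},
\]
and give $\zset$ the product topology. Then $\zset$ is separable and
metrizable.

\subsection{Hermite polynomials}
For $x,C\in\R$, the polynomials $H_k(x,C)$ are determined by
\begin{equation}\label{eq:generating}
  \sum_{k=0}^\infty\frac{t^k}{k!}H_k(x,C)=e^{tx-Ct^2/2}.
\end{equation}
In particular $H_0=1$, $H_k(x,0)=x^k$ and $H_k(2x,4C)=2^kH_k(x,C)$. We
abbreviate $\uH(x,C)=(H_k(x,C))_{k=0}^\infty$.

\begin{proposition}\label{prop:hermite}
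For all real $x,y,C,D$,
\begin{equation}\label{eq:addition}
  H_k(x+y,C+D)=\sum_{l=0}^k\binom kl H_l(x,C)H_{k-l}(y,D).
\end{equation}
If $G$ is a centered Gaussian variable of variance $D$, then
\begin{equation}\label{eq:average}
  \E[H_k(x+G,C+D)]=H_k(x,C).
\end{equation}
\end{proposition}
\begin{proof}
Multiplying two copies of \eqref{eq:generating} gives \eqref{eq:addition}.
Since $\E[e^{tG-Dt^2/2}]=1$, we have $\E[H_j(G,D)]=0$ for $j\ge1$. Now take
$y=G$ in \eqref{eq:addition}.
\end{proof}

\subsection{Additive stochastic heat equation}
Let $\xi$ be the white noise on $\R\times\torus$, that is, the centered
Gaussian family indexed by real $u\in L^2(\R\times\torus)$ with
$\E[\xi(u)\xi(v)]=\int uv$. Let $I_k$ be the $k$-fold Wiener--It\^o integral,
so that $I_k(u^{\otimes k})=H_k(\xi(u),\norm{u}_{L^2}^2)$; see
\cite[Chapter 7]{Jan97}. Put
\[
  \cK_{t,x}(s,y)=\ind_{\{s<t\}}\sum_{p\in\Z^2}e^{-\mu_p(t-s)}e_p(x-y).
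\]

\begin{definition}
For $k\ge1$, the Wick power $Z^{:k:}$ is the $C(\R_+;\cC^{-\alpha})$-valued
random variable that satisfies, for each $t\ge0$ and real
$\phi\in C^\infty(\torus)$,
\begin{equation}\label{eq:wick}
  \langle Z^{:k:}(t),\phi\rangle
  =I_k\Big(\int_{\torus}\cK_{t,x}^{\otimes k}\,\phi(x)\,dx\Big)
  \quad\text{almost surely}.
\end{equation}
We set $Z^{:0:}=1$, $Z=Z^{:1:}$ and $\uZ=(Z^{:k:})_{k=0}^\infty$.
\end{definition}

The standard construction of the Wick powers shows that these random variables
exist and that
\begin{equation}\label{eq:integrable}
  \E\norm{Z^{:k:}}_T<\infty\qquad\text{for all }k\in\N\text{ and }T>0;
\end{equation}
see \cite[Lemma 3.2]{DD03} and \cite[Theorem 2.1 and Proposition 2.3]{TW18}.
We take nothing else from that construction.

By a \emph{multiplier} we mean an even, finitely supported function
$a:\Z^2\to\R_+$. The field $Z[a](t)=\sum_p a(p)\langle Z(t),e_p\rangle e_p$ is
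real, centered and Gaussian, and its paths lie in $\eset$. By \eqref{eq:wick}
with $k=1$,
\begin{equation}\label{eq:covariance}
  \E\big[Z[a](t,x)\,Z[a](s,y)\big]
  =\sum_{p\in\Z^2}a(p)^2\,\frac{e^{-\mu_p|t-s|}}{2\mu_p}\,e_p(x-y).
\end{equation}
Its variance and its Wick powers are
\[
  \cR[a]=\sum_{p\in\Z^2}\frac{a(p)^2}{2\mu_p},\qquad
  Z[a]^{:k:}=H_k(Z[a],\cR[a]).
\]
For $a=\ind_{\{|p|\le n\}}$ we write $Z_n$, $\cR_n$ and $Z_n^{:k:}$, and we put
$\uZ_n=\uH(Z_n,\cR_n)$. Thus $Z_n(t,x)=\xi(\Pi_n\cK_{t,x})$, and $\cR_n$
increases strictly to infinity.

The next statement is well known (compare \cite[Proposition 2.3]{TW18}). We
derive it from \eqref{eq:integrable} to show that it involves no further
estimate.

\begin{proposition}\label{prop:convergence}
For every $k$ and $T$, $\norm{Z_n^{:k:}-Z^{:k:}}_T\to0$ almost surely and in
$L^1(\PP)$. In particular $\uZ_n\to\uZ$ in $\zset$ almost surely.
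\end{proposition}
\begin{proof}
Let $\cF_n=\sigma(\xi(\Pi_nu)\mid u\in L^2(\R\times\torus))$. These
$\sigma$-fields increase and, up to null sets, generate $\sigma(\xi)$. As
$\xi(u-\Pi_nu)$ is independent of $\cF_n$, \eqref{eq:average} gives
$\E[I_k(f)\mid\cF_n]=I_k(\Pi_n^{\otimes k}f)$ for $f=u^{\otimes k}$. By
linearity and density the same holds for all symmetric $f\in L^2$. Applied to
\eqref{eq:wick}, for countably many $(t,\phi)$ that separate the points of
$C([0,T];\cC^{-\alpha})$, this shows that
\[
  \E[Z^{:k:}\mid\cF_n]=Z_n^{:k:}\quad\text{in }C([0,T];\cC^{-\alpha}).
\]
For any integrable $X$ with values in a Banach space, $\E[X\mid\cF_n]$
converges to $\E[X\mid\bigvee_n\cF_n]$ almost surely and in $L^1$
\cite[Section 3.3]{HNVW16}. This proves the claim.
\end{proof}

\section{Support theorem: Wick powers of the stochastic heat equation}
\label{sec:support}
Write $\cS=\Supp\{\Law(\uZ)\}\subset\zset$ and, as in \cite{Mat20}, let
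\[
  \cH=\Big\{h\in\eset\;\Big|\;
  h(t)=\int_{-\infty}^te^{(t-s)(\Delta-1)}g(s)\,ds
  \text{ for some }g\in L^2(\R\times\torus)\Big\}.
\]

\begin{theorem}[{Matsuda \cite[Theorem 3.1]{Mat20}}]\label{thm:main}
With the closure taken in $\zset$,
\begin{equation}\label{eq:main}
  \cS=\overline{\{(H_k(h,R))_{k=0}^\infty\mid h\in\cH,\ R\ge0\}}.
\end{equation}
\end{theorem}

\subsection{Technical lemmas}\label{subsec:technical}
For $h\in\eset$ and $\uz=(z_k)_{k=0}^\infty\in\zset$, define the translation
\[
  (T_h\uz)_k=\sum_{l=0}^k\binom kl z_l\,h^{k-l}.
\]
By \eqref{eq:product}, the map $(h,\uz)\mapsto T_h\uz$ is continuous from
$\eset\times\zset$ to $\zset$. By \eqref{eq:addition},
\begin{equation}\label{eq:translate}
  T_h\uH(f,C)=\uH(f+h,C)\qquad(f,h\in\eset,\ C\in\R).
\end{equation}

\begin{lemma}\label{lem:shift}
The set $\cH$ is dense in $\eset$, and $T_h\cS\subset\cS$ for every
$h\in\eset$.
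\end{lemma}
\begin{proof}
Let $\cD$ be the span of the functions $\psi(t)P(x)$, where
$\psi\in C_c^\infty(\R)$ and $P$ is a real trigonometric polynomial. A
partition of unity in time shows that $\cD$, restricted to $t\ge0$, is dense in
$\eset$. Each $h\in\cD$ lies in $\cH$, with $g=(\partial_t-\Delta+1)h$. This
gives the first claim. Since $\cS$ is closed and $T_h\uz$ is continuous in $h$,
it suffices to prove the second claim for $h\in\cD$.

The Cameron--Martin theorem \cite[Chapter 14]{Jan97} says that
$u\mapsto\xi(u)+\int ug$ is a white noise under the equivalent probability
measure
\[
  d\QQ=\exp\big(-\xi(g)-\tfrac12\norm{g}_{L^2}^2\big)\,d\PP.
\]
Take $N$ so large that $\Pi_Nh=h$. Then $Z_N+h$ has under $\QQ$ the law that
$Z_N$ has under $\PP$. By \eqref{eq:translate},
$\Law_\QQ(T_h\uZ_N)=\Law_\PP(\uZ_N)$. Letting $N\to\infty$ with Proposition
\ref{prop:convergence}, we get $\Law_\QQ(T_h\uZ)=\Law_\PP(\uZ)$. Hence the
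closed set $T_h^{-1}(\cS)$ contains $\uZ$ almost surely, under $\QQ$ and so
under $\PP$. It therefore contains $\cS$.
\end{proof}

\begin{lemma}\label{lem:comparison}
Let $a\le2$ be a multiplier that vanishes outside $\{m<|p|\le N\}$, where
$m<N$. Then for every $k\ge1$ and $T>0$,
\[
  \E\norm{Z[a]^{:k:}}_T\le2^k\,\E\norm{Z_N^{:k:}-Z_m^{:k:}}_T.
\]
\end{lemma}
\begin{proof}
Let $Z'$ be an independent copy of $Z$, and set
\[
  b=\big(\ind_{\{|p|\le N\}}-a^2/4\big)^{1/2},\qquad W=Z[a/2]+Z'[b].
\]
By \eqref{eq:covariance}, $W$ has the law of $Z_N$. Therefore
\[
  V=H_k(W,\cR_N)-H_k(\Pi_mW,\cR_m)
\]
has the law of $Z_N^{:k:}-Z_m^{:k:}$. We average $V(t,x)$ over $Z'$ using
\eqref{eq:average}. Since $\cR_N=\cR[a/2]+\cR[b]$, the first term averages to
$Z[a/2]^{:k:}(t,x)$. The second averages to $H_k(0,0)=0$, because
$\Pi_mW=Z'_m$. Thus
\[
  \E[V\mid Z]=Z[a/2]^{:k:}=2^{-k}Z[a]^{:k:}.
\]
This identity holds in $C([0,T];\cC^{-\alpha})$, since $V$ is integrable and
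each $V(t)$ is a trigonometric polynomial of degree at most $kN$. Jensen's
inequality for the norm $\norm{\cdot}_T$ finishes the proof.
\end{proof}

\subsection{Proof of the main theorem}\label{subsec:proof}
\begin{lemma}\label{lem:key}
The point $\uH(0,R)$ belongs to $\cS$ for every $R\in\R$.
\end{lemma}
\begin{proof}
Fix $m\in\N$. The ratio $(\cR_n-R)/(\cR_n-\cR_m)$ tends to $1$ as
$n\to\infty$, so we can choose $n>m$ and $\lambda\in[0,2]$ with
\[
  \lambda^2(\cR_n-\cR_m)=\cR_n-R.
\]
Let $h_m=\lambda(Z_n-Z_m)-Z_n$, a random element of $\eset$. Lemma
\ref{lem:shift} is a deterministic statement about all $h\in\eset$, and
$\uZ\in\cS$ almost surely. Hence
\begin{equation}\label{eq:inS}
  T_{h_m}\uZ\in\cS\quad\text{almost surely}.
\end{equation}

For $N>n$ we have $Z_N+h_m=Z[a]$ with
$a=\lambda\ind_{\{m<|p|\le n\}}+\ind_{\{n<|p|\le N\}}$. The variance of this
field is
\[
  \cR[a]=\lambda^2(\cR_n-\cR_m)+\cR_N-\cR_n=\cR_N-R.
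\]
So \eqref{eq:translate} and \eqref{eq:addition} give
\[
  (T_{h_m}\uZ_N)_k=H_k(Z[a],\cR[a]+R)
  =H_k(0,R)+\sum_{l=1}^k\binom kl H_{k-l}(0,R)\,Z[a]^{:l:}.
\]
We bound each $Z[a]^{:l:}$ by Lemma \ref{lem:comparison} and let $N\to\infty$.
Proposition \ref{prop:convergence} and Fatou's lemma yield
\[
  \E\norm{(T_{h_m}\uZ)_k-H_k(0,R)}_T
  \le\sum_{l=1}^k\binom kl2^l\,|H_{k-l}(0,R)|\;\E\norm{Z^{:l:}-Z_m^{:l:}}_T.
\]
For all $k$ and $T$, the right-hand side tends to $0$ as $m\to\infty$, again by
Proposition \ref{prop:convergence}. Thus $T_{h_m}\uZ\to\uH(0,R)$ in probability
in $\zset$, and almost surely along a subsequence. Since $\cS$ is closed,
\eqref{eq:inS} implies $\uH(0,R)\in\cS$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Call $\cX$ the right-hand side of \eqref{eq:main}. For $h\in\cH$ and $R\ge0$,
Lemmas \ref{lem:shift} and \ref{lem:key} show that
$\uH(h,R)=T_h\uH(0,R)\in\cS$. As $\cS$ is closed, $\cX\subset\cS$.

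Conversely, $\cH$ is dense in $\eset$ and $h\mapsto\uH(h,R)=T_h\uH(0,R)$ is
continuous. So $\cX$ contains $\uH(h,R)$ for all $h\in\eset$ and $R\ge0$. In
particular it contains $\uZ_n=\uH(Z_n,\cR_n)$ for every $n$. By Proposition
\ref{prop:convergence}, the closed set $\cX$ contains $\uZ$ almost surely, and
so $\cS\subset\cX$.
\end{proof}

\begin{remark}
Lemma \ref{lem:key} makes no assumption on the sign of $R$. The closure in
\eqref{eq:main} is therefore unchanged if $h$ ranges over $\eset$ and $R$ over
$\R$.
\end{remark}

\begin{thebibliography}{99}
\small
\bibitem{CF18} K.~Chouk and P.~K.~Friz.
Support theorem for a singular SPDE: the case of gPAM.
\emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 202--219.

\bibitem{DD03} G.~Da Prato and A.~Debussche.
Strong solutions to the stochastic quantization equations.
\emph{Ann. Probab.} 31 (2003), 1900--1916.

\bibitem{FV07} P.~Friz and N.~Victoir.
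Differential equations driven by Gaussian signals II.
arXiv:0711.0668 (2007).

\bibitem{GIP15} M.~Gubinelli, P.~Imkeller and N.~Perkowski.
Paracontrolled distributions and singular PDEs.
\emph{Forum Math. Pi} 3 (2015), e6.

\bibitem{HS22} M.~Hairer and P.~Sch\"onbauer.
The support of singular stochastic partial differential equations.
\emph{Forum Math. Pi} 10 (2022), e1. arXiv:1909.05526.

\bibitem{HNVW16} T.~Hyt\"onen, J.~van Neerven, M.~Veraar and L.~Weis.
\emph{Analysis in Banach Spaces, Volume I: Martingales and Littlewood--Paley
Theory}. Springer, 2016.

\bibitem{Jan97} S.~Janson.
\emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem{LQZ02} M.~Ledoux, Z.~Qian and T.~Zhang.
Large deviations and support theorem for diffusion processes via rough paths.
\emph{Stochastic Process. Appl.} 102 (2002), 265--283.

\bibitem{Mat20} T.~Matsuda.
Characterization of the support for Wick powers of the additive stochastic heat
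equation. arXiv:2001.11705 (2020).

\bibitem{SV72} D.~W.~Stroock and S.~R.~S.~Varadhan.
On the support of diffusion processes with applications to the strong maximum
principle. In \emph{Proc. Sixth Berkeley Symp. Math. Statist. Probab.},
Vol.~III (1972), 333--359.

\bibitem{TW18} P.~Tsatsoulis and H.~Weber.
Spectral gap for the stochastic quantization equation on the 2-dimensional
torus. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 54 (2018), 1204--1249.
arXiv:1609.08447.
\end{thebibliography}
\end{document}
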